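\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{algo}{Algorithm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Interface tracking and hole filling for Generalized Porous Medium Equations in any dimension: arbitrary nonlinearities and optimal error estimates}
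\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an explicit finite difference scheme tracks the free boundary of $\partial_tu=\Delta\Phi(u)$ outside the initial support, in any dimension and through hole filling, for all nonnegative, bounded and compactly supported data. We obtain a rate of convergence for every Lipschitz nonlinearity with finite speed of propagation that is smooth and nondegenerate away from $u=0$. No convexity or power-like behaviour is needed. In this generality we also prove that the interface is a Lipschitz graph and never degenerates. For power-like nonlinearities and isotropic stencils the error on the interface and on the filling times is $\mathcal O(h)$, which is sharp, and extrapolation gives better than first order at regular points.
\end{abstract}

\section{Introduction}
We study the free boundaries of the Generalized Porous Medium Equation
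\begin{equation}
\partial_tu=\Delta\Phi(u),\qquad t>0,\ x\in\R^d,\qquad u(\cdot,0)=u_0,
\tag{GPME}\label{GPME}
\end{equation}
and their numerical approximation. Here $d\ge1$, and $u_0$ is any nonzero measurable function with $0\le u_0\le M$ and compact support $S$. We always assume
\begin{equation}
\begin{gathered}
\Phi\in\cC([0,\infty))\cap\cC^2((0,\infty)),\qquad \Phi(0)=0,\qquad\Phi'>0\ \text{ in }(0,\infty),\\
\Psi(s):=\int_0^s\frac{\Phi'(z)}z\,dz<\infty .
\end{gathered}
\tag{A}\label{A}
\end{equation}
Finiteness of the pressure $\Psi$ is necessary and sufficient for finite speed of propagation \cite{P74,V07}. Near $s=0$, condition \eqref{A} therefore only asks that there be an interface. It allows $e^{-1/s}$, $s/\log^2s$, and nonlinearities whose derivative oscillates arbitrarily fast. For the sharpest estimates we shall add the power-like condition
\begin{equation}
0<s_1\le\frac{s\Phi''(s)}{\Phi'(s)}\le S_1\qquad\text{for }0<s\le M,
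\tag{H}\label{H}
\end{equation}
which holds for the Porous Medium Equation (PME), $\Phi(s)=s^m$ with $m>1$.

In dimension one, DiBenedetto and Hoff \cite{DBH84} and Hoff and Lucier \cite{HL87} proved error estimates for numerical interfaces of the PME. Monsaingeon \cite{M16} extended the algorithm of \cite{DBH84} to nonlinearities satisfying \eqref{H} and a bound on one more derivative. He proved convergence of the interfaces and of the time at which a hole between two patches is filled. Rates were only observed numerically there, and error estimates for general $\Phi$ were left open.

The analysis in \cite{DBH84,M16} rests on a Lipschitz bound for the pressure and on a discrete version of the Aronson--B\'enilan estimate \cite{AB79}; see \cite{DFM26} for a recent Lagrangian counterpart. For $d\ge2$ the Lipschitz bound is false, precisely when holes are filled \cite{AG93}. In several dimensions one has error estimates in integral norms, see e.g.\ \cite{NV88}, and Nochetto \cite{N86} showed how to turn error estimates into estimates for the interface \emph{provided} that the solution leaves zero in a nondegenerate way. The available results of this kind use the structure of $\Phi$. For the PME the moving interface is a H\"older graph \cite{CF80}, it is Lipschitz for nondegenerate data \cite{CVW87}, and it is smooth under local flatness or monotonicity conditions \cite{KKV18,LWZ26}. Power-like nonlinearities are studied in \cite{dPV91}. Lipschitz estimates for the arrival time are also known for the Stefan problem \cite{C78} and for Hele-Shaw flows \cite{CKM26}.

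Instead of the pressure we work with the Baiocchi--Duvaut potential
\begin{equation}
w(x,t):=\int_0^t\Phi(u(x,s))\,ds,\qquad \partial_tw=\Phi(u),\qquad\Delta w=u-u_0 .
\label{eq:w}
\end{equation}
The potential of the planar wave with unit speed is $\Theta(x_1+t)$, where
\[
\Theta(\ell):=\int_0^{\ell_+}\Phi(\Psi^{-1}(v))\,dv,\qquad\Theta''(\ell)=\Psi^{-1}(\ell_+),\qquad\Theta'=\Phi(\Theta'').
\]
Only $\Phi|_{[0,M]}$ matters, so we assume $\Psi(\infty)=\infty$. We describe the interface and the nearby level sets by the arrival times
\[
\cT(x):=\inf\{t>0:\ u(x,t)>0\},\qquad \cT^\ell(x):=\inf\{t>0:\ w(x,t)>\Theta(\ell)\}.
\]
This description is insensitive to changes of topology. The explicit scheme with mesh size $h$ produces a numerical potential $w_h$, and hence numerical arrival times $\cT_h^\ell$. We prove the following, locally uniformly in $\R^d\setminus S$.
\begin{enumerate}
\item Under \eqref{A} alone, $\cT$ is Lipschitz and $0\le\cT^\ell-\cT\le C\ell$ (Theorem~\ref{th:1}). Thus nondegeneracy always holds, at the level of the potential.
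\item If $\Phi$ is also Lipschitz, as an explicit scheme requires, then $|w_h-w|\le C\sqrt h$. Moreover $|\cT_h^\ell-\cT|\le C\ell$ for $\ell=\Theta^{-1}(C\sqrt h)$ (Theorem~\ref{th:2}).
\item Under \eqref{H} and for isotropic stencils, such as the three-point stencil on the line or the nine-point stencil in the plane,
\[
|\cT_h^h-\cT|\le Ch\qquad\text{and}\qquad|\cT^\ell_h-\cT^\ell|\le Ch\,(h/\ell)^{1/5}\quad\text{for }Ch\le\ell\le\ell_0
\]
(Theorem~\ref{th:3}).
\end{enumerate}
The filling times of holes that do not touch $S$ inherit these rates. We make no assumption on the regularity of the data or of the free boundary. We do not treat points of $S$, where waiting times may occur.

Section~\ref{sec:interface} deals with the continuous problem. Section~\ref{sec:scheme} introduces the scheme and proves its convergence for arbitrary $\Phi$. Section~\ref{sec:sharp} contains the first order estimate, and Section~\ref{sec:hole} the applications to hole filling and extrapolation. Throughout, $p:=\Phi(u)$ and $\beta:=\Phi^{-1}$, and $c,C$ denote positive constants independent of the mesh and of $\ell$.

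\section{The interface for arbitrary nonlinearities}\label{sec:interface}
We use the following standard facts \cite{V07,S83}. Problem \eqref{GPME} has a unique bounded solution, and $0\le u\le M$. It obeys the comparison principle, conserves mass, propagates with finite speed, and is continuous for $t>0$. In particular $u$ is continuous in $(\R^d\setminus S)\times[0,\infty)$, and $w$ is $\cC^1$ there. Where $u>0$ and $x\notin S$, the equation holds classically and $w$ is $\cC^3$ in space.

The solution issued from a small multiple of the indicator function of a ball is radially nonincreasing and has constant mass, so it stays positive at the centre. Its support eventually covers any point, since otherwise its second moment would be bounded while having derivative $2d\int\Phi(u)\ge c$. By comparison, for $x\notin S$ we have $0<\cT(x)<\infty$ and
\begin{equation}
u(x,t)>0\iff t>\cT(x)\iff w(x,t)>0 .
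\label{eq:retention}
\end{equation}
We also recall that if the distributional Laplacian of a function is continuous, then it is nonpositive at local maxima, by the mean value formula.

\subsection{A priori estimates}
The first estimate is our substitute for the Aronson--B\'enilan inequality. It is obtained by comparing two different times, which removes all derivatives of $\Phi$ from the argument.

\begin{lem}\label{lem:wp}
For $x_0\notin S$ and $T>0$ there are a cube $Q$ centred at $x_0$ and $A>0$ such that $w\le Ap$ in $Q\times[0,T]$.
\end{lem}
\begin{proof}
Let $x_0=0$ and let $Q_R=[-R,R]^d$ be disjoint from $S$. With $v=R/(4T)$ set
\[
H(x,t):=\frac{2d}{v^2}\sum_{i,\pm}\Theta\Big(\frac v{2d}\Big(\pm x_i+vt-\frac{3R}4\Big)\Big).
\]
If $\xi$ is the largest of the $2d$ arguments of $\Theta$, then $\Delta H\le\Theta''(\xi)$ and $\partial_tH\ge\Theta'(\xi)$. Hence $\Delta H\le\beta(\partial_tH)$. Moreover $H=0$ in $Q_{R/2}\times[0,T]$, and $H\ge\eps>0$ on $\partial Q_R\times[0,T]$. By \eqref{eq:retention} and compactness there is $A_0>0$ such that $w\le A_0p$ at all points of $\partial Q_R\times[0,T]$ where $w\ge\eps$. Thus
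\[
Z(x,s,t):=w(x,s)-H(x,s)-(A_0+2t)\,p(x,t),\qquad x\in Q_R,\quad 0\le s\le t\le T,
\]
is nonpositive for $x\in\partial Q_R$.

Suppose that $Z$ has a positive maximum at $(x,s,t)$. Then $w(x,s)>0$, so $s>0$ and $u$ is positive at $(x,s)$ and at $(x,t)$. Decreasing $s$ gives $p(x,s)\ge\partial_tH(x,s)$, and therefore
\[
\Delta w(x,s)=\beta(p(x,s))\ge\Delta H(x,s).
\]
If $s<t$, decreasing $t$ gives $(A_0+2t)\partial_tp\le-2p$ at $(x,t)$. If $s=t$, decreasing both times gives $(A_0+2t)\partial_tp\le-p-\partial_tH$. In both cases $\Delta p(x,t)=\partial_tu(x,t)<0$. So $\Delta_xZ>0$ at an interior maximum, which is impossible. Hence $Z\le0$, and we take $s=t$, $Q=Q_{R/2}$ and $A=A_0+2T$.
\end{proof}

\begin{lem}\label{lem:grad}
For $x_0\notin S$ and $T>0$ there are a cube $Q'$ centred at $x_0$ and $L\ge1$ such that $|\nabla w|\le L\,\partial_tw$ in $Q'\times[0,T]$.
\end{lem}
\begin{proof}
Let $Q,A$ be as in Lemma~\ref{lem:wp}, and let $0\le\zeta\in\cC^\infty_c(Q)$ equal $1$ on $Q'=\frac12Q$. Where $u>0$ we set $\cL:=\Delta-\Phi'(u)^{-1}\partial_t$, so that
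\[
\cL p=0,\qquad\cL\nabla w=0,\qquad\cL w=u-\frac p{\Phi'(u)},\qquad\cL(tp)=-\frac p{\Phi'(u)} .
\]
Let $g=|\nabla w|$. At a point where $g>0$ we have $w>0$, and we choose coordinates in which $\nabla w=ge_d$. Then
\[
\cL g=\frac{J^2}g\quad\text{with}\quad J^2:=\sum_{i<d,\ j\le d}w_{ij}^2,\qquad\nabla g-ue_d=\Big(w_{1d},\dots,w_{d-1,d},-\sum_{i<d}w_{ii}\Big).
\]
Hence $|\nabla g|\le u+\sqrt d\,J$, and for some $C_1>0$
\[
\cL(\zeta^2g)\ge\frac{\zeta^2J^2}g-4\zeta|\nabla\zeta|\big(u+\sqrt d\,J\big)-|\Delta\zeta^2|\,g\ge-C_1(u+g).
\]
(This is an infinitesimal form of Caffarelli's sup-convolution with variable radius \cite{C87}.)

Define $F$ by $F(0)=0$, $F'(0)=3C_1$ and $F''(z)=C_1/\beta(z/A)$. This is possible because $\int_0^{\Phi(s)}d\lambda/\beta(\lambda)=\Psi(s)<\infty$. Let $N$ be the maximum of $F'(w)$ in $Q\times[0,T]$, and set
\[
Z:=\zeta^2g+F(w)-N(A+t)p .
\]
Lemma~\ref{lem:wp} gives $F''(w)\ge C_1/u$. So wherever $g>0$,
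\[
\cL Z\ge-C_1(u+g)+F'(w)u+F''(w)g^2\ge C_1\Big(2u-g+\frac{g^2}u\Big)>0 .
\]
The same lemma gives $F(w)\le NAp$, so $Z\le0$ wherever $\zeta g=0$. Therefore $Z$ has no positive maximum, and $g\le N(A+T)p$ in $Q'\times[0,T]$.
\end{proof}

\subsection{Lipschitz regularity and nondegeneracy}
\begin{theo}\label{th:1}
Assume \eqref{A}. Then $\cT$ is locally Lipschitz in $\R^d\setminus S$. For every compact set $K\subset\R^d\setminus S$ there are $C_K,\ell_0>0$ such that
\[
\cT\le\cT^\ell\le\cT+C_K\ell\qquad\text{in }K,\quad\text{for }0<\ell\le\ell_0 .
\]
\end{theo}
\begin{proof}
Fix $x_0\notin S$ and apply Lemma~\ref{lem:grad} with $T=\cT(x_0)+2$. Shrinking $Q'$, we may assume that $\cT<T-1$ in $Q'$ and $L\operatorname{diam}Q'\le1$. Integration along segments gives
\begin{equation}
w(y,t)\le w(x,t+L|x-y|)\qquad\text{for }x,y\in Q',\ t\le T-1 .
\label{eq:cone}
\end{equation}
So $\cT$ is $L$-Lipschitz in $Q'$.

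Now let $x\in\frac12Q'$ and $\cT(x)<t<T-1$. Let $\ell$ be so small that the cube $Q''=\{y:|y-x|_\infty\le2dL\ell\}$ lies in $Q'$, and set
\[
H(y):=2dL^2\sum_i\Theta\Big(\frac{|y_i-x_i|}{2dL}\Big),\qquad\text{so that}\qquad\Delta H\le\frac12\,\beta\Big(\frac{|\nabla H|}L\Big).
\]
The maximum of $w(\cdot,t)-H$ over $Q''$ is positive. If it were attained in the interior, we would have there
\[
0<u=\Delta w\le\tfrac12\beta(|\nabla w|/L)\le\tfrac12u .
\]
So there is $y\in\partial Q''$ with $w(y,t)>H(y)\ge\Theta(\ell)$. By \eqref{eq:cone}, $\cT^\ell(x)\le t+C\ell$. We let $t\downarrow\cT(x)$ and cover $K$ by finitely many cubes.
\end{proof}

\section{The scheme for arbitrary nonlinearities}\label{sec:scheme}
A \emph{stencil} is a finitely supported family of weights $\omega_e=\omega_{-e}\ge0$, $e\in\Z^d\setminus\{0\}$, which are positive on the coordinate vectors and satisfy $\sum\omega_e\,e\otimes e=2\,\mathrm{Id}$. We put $|\omega|=\sum\omega_e$ and
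\[
\Delta_h\psi(x):=h^{-2}\sum_e\omega_e\big(\psi(x+he)-\psi(x)\big),\qquad 0<h\le1 .
\]
From now on $\Phi$ is $L_\Phi$-Lipschitz on $[0,M]$, and $t^n=n\Delta t$ with
\begin{equation}
|\omega|\,L_\Phi\,\Delta t\le h^2 .
\tag{CFL}\label{CFL}
\end{equation}
Let $B\ge0$ be the centred tensor product B-spline of degree $7$, and for $\psi:h\Z^d\to\R$ let
\[
I\psi(y):=\sum_{x\in h\Z^d}B\big((y-x)/h\big)\,\psi(x).
\]
This is a local average. For polynomials of degree at most $7$ it coincides with the convolution with $B_h=h^{-d}B(\cdot/h)$.

\begin{algo}
Start from $U^0=B_h*u_0$ and $W^0=0$ on $h\Z^d$, and compute
\[
U^{n+1}=U^n+\Delta t\,\Delta_h\Phi(U^n),\qquad W^{n+1}=W^n+\Delta t\,\Phi(U^n).
\]
Let $W(x,t)$ be the piecewise linear interpolant in time, and $w_h:=IW$. The numerical arrival time at level $\ell$ is
\[
\cT_h^\ell(x):=\inf\{t>0:\ w_h(x,t)>\Theta(\ell)\},\qquad x\in\R^d .
\]
\end{algo}

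\subsection{A priori discrete estimates}
By \eqref{CFL} we have $0\le U^n\le M$, and summation in time gives $\Delta_hW^n=U^n-U^0$. Thus $W^{n+1}=\cS_{U^0}[W^n]$, where
\[
\cS_g[\psi]:=\psi+\Delta t\,\Phi\big(\min\{(\Delta_h\psi+g)_+,M\}\big).
\]
Again by \eqref{CFL}, the map $\cS_g$ is order preserving. It commutes with constants, so it is nonexpansive in the maximum norm.

For global estimates we replace the rough sources $u_0,U^0$ by the smooth ones $f:=e^{\Delta}u_0$ and $f_h:=e^{\Delta_h}U^0$. Set
\[
w_0:=-\int_0^1e^{s\Delta}u_0\,ds,\qquad W_0:=-\int_0^1e^{s\Delta_h}U^0\,ds,\qquad\hat w:=w+w_0,\qquad\hat W:=W+W_0 .
\]
Then $\Delta\hat w=u-f$ and $\Delta_h\hat W^n=U^n-f_h$. For bounded times these functions are bounded and tend to zero as $|x|\to\infty$. Since its Laplacian is bounded, $\hat w(\cdot,t)$ is bounded in $\cC^{1,1/2}(\R^d)$.

\begin{lem}\label{lem:init}
On $h\Z^d$ we have $|f_h-f|\le Ch^2$ and $|W_0-w_0|\le Ch^{3/2}$. On $\R^d$ we have $|IW_0-w_0|\le Ch^{3/2}$.
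\end{lem}
\begin{proof}
Let $\gamma_s$ and $\gamma_s^h$ be the kernels of $e^{s\Delta}$ and $e^{s\Delta_h}$. The local limit theorem for symmetric walks \cite[Chapter 2]{LL10} gives $\sum_x|\gamma^h_s(x)-h^d\gamma_s(x)|\le Ch^2/s$ for $s\ge h^2$. Also $\|I\gamma_s-\gamma_s\|_{L^1}\le Ch^2/s$, because $I$ reproduces affine functions. Since $e^{s\Delta_h}U^0=h^{-d}(I\gamma_s^h)*u_0$ on the lattice, we get
\[
|e^{s\Delta_h}U^0-e^{s\Delta}u_0|\le CM\min\{1,h^2/s\}.
\]
This proves the first two bounds. The third follows from $|Iw_0-w_0|\le Ch^{3/2}$.
\end{proof}

\subsection{Convergence of the approximate solution and interfaces}
The equation $\partial_t\hat w=\Phi(\Delta\hat w+f)$ is degenerate and neither convex nor concave. It is therefore not covered by the error estimates for convex \cite{K98,BJ02} or uniformly elliptic and parabolic \cite{CS08,T15} equations. We double the variables as in \cite{CL84}, but with a penalization in time that is built from $\Phi$. At the maximum point this reduces both problems to \emph{linear} heat inequalities, which can be compared by a coupling.

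\begin{theo}\label{th:2}
Assume \eqref{A} and \eqref{CFL}. For every $T>0$ there is $C_*$, depending only on $T$, $M$, $L_\Phi$ and the stencil, such that
\begin{equation}
|w_h-w|\le C_*\sqrt h\qquad\text{in }\R^d\times[0,T].
\label{eq:half}
\end{equation}
If $K\subset\R^d\setminus S$ is compact and $T>\max_K\cT$, then for all small $\ell$ with $\Theta(\ell)\ge C_*\sqrt h$,
\begin{equation}
0\le\cT_h^\ell-\cT\le2C_K\ell\qquad\text{in }K .
\label{eq:general}
\end{equation}
\end{theo}
\begin{proof}
By convexity $\Theta(2\ell)\ge2\Theta(\ell)$. So \eqref{eq:half} gives $\cT\le\cT_h^\ell\le\cT^{2\ell}$, and \eqref{eq:general} follows from Theorem~\ref{th:1}. It remains to prove \eqref{eq:half} for small $h$.

Let $V$ solve the semi-discrete problem $\partial_tV=(\cS_{f_h}[V]-V)/\Delta t$ with $V(0)=W_0$. The maximum principle gives $0\le\Delta_hV+f_h\le M$, so that
\[
\Delta_hV+f_h=\beta(\partial_tV),\qquad\Delta\hat w+f=\beta(\partial_t\hat w),\qquad0\le\partial_tV,\ \partial_t\hat w\le\Phi(M).
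\]
Chernoff's inequality for nonexpansive maps \cite{MO70} reads
\[
\|V(t^n)-\cS_{f_h}^n[W_0]\|_\infty\le\sqrt n\,\|\cS_{f_h}[W_0]-W_0\|_\infty\le\sqrt n\,\Delta t\,\Phi(M)\le Ch .
\]
In view of Lemma~\ref{lem:init} and the Lipschitz continuity of $w$, it suffices to show that $|V-\hat w|\le C\eps$ on the lattice, where $\eps:=\sqrt h$. We prove $V-\hat w\le C\eps$. The other inequality follows by exchanging the roles of the two functions.

\medskip\noindent{\bf Step 1: doubling the variables.}
In this proof we extend $\beta|_{[0,\Phi(M)]}$ to $\R$ with slope $1/L_\Phi$. Then $\beta(\lambda+\delta)-\beta(\lambda)\ge\delta/L_\Phi$ for all $\delta\ge0$. Let $\kappa=N\eps\le1$, with $N\ge2$ to be chosen. The constants in Steps 1--3 do not depend on $N$. Define strictly convex functions $b_1,b_2$ by
\[
b_1'(\lambda)=\beta(\lambda+\kappa-\eps),\qquad b_2'(\lambda)=\beta(\lambda+\eps),\qquad b_i(0)=0 .
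\]
Their Legendre transforms $\chi_i:=(\eps b_i)^*$ and $\chi:=(\eps b_1+\eps b_2)^*$ are nonnegative, superlinear and $\cC^1$. We have $\chi(0)\le C\eps$, since $b_1'+b_2'$ vanishes somewhere in $[-1,0]$. Moreover
\begin{equation}
\chi(\tau_1+\tau_2)\le\chi_1(\tau_1)+\chi_2(\tau_2),\quad\text{with equality if }\tau_i=\eps b_i'(\lambda)\text{ for some }\lambda .
\label{eq:infconv}
\end{equation}
Put $\hat w(\cdot,s)=w_0$ for $s<0$, and consider
\[
\Xi:=V(x,t)-\hat w(y,s)-\chi(t-s)-\frac{|x-y|^2}{2\eps}-\kappa t
\]
for $x\in h\Z^d$, $y\in\R^d$, $t\in[0,T]$ and $s\in\R$. It is enough to show that $\sup\Xi\le C\eps$.

If the supremum is positive, it is attained at some $(x,y,t,s)$. Optimality in $s$ gives $\lambda:=\chi'(t-s)\in[0,\Phi(M)]$. Hence $t-s=\tau_1+\tau_2$, where $\tau_i:=\eps b_i'(\lambda)=\mathcal O(\eps)$. Optimality in $y$ gives $|x-y|\le C\eps$. Let $C_0$ be the constant found in Step 2. If $\min\{t,s\}\le C_0\eps$, then $\Xi\le C\eps$ by Lemma~\ref{lem:init}. We show that $t,s>C_0\eps$ is impossible for large $N$.

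\medskip\noindent{\bf Step 2: two linear inequalities.}
Let $H_i(\mu):=\eps^{-1}\int_\lambda^\mu\big(b_i'(\nu)-b_i'(\lambda)\big)d\nu\ge0$. For all $\mu\in\R$,
\begin{equation}
\beta(\mu+\kappa)+H_1(\mu)\ge\beta(\lambda+\kappa-\eps),\qquad\beta(\mu)-H_2(\mu)\le\beta(\lambda+\eps).
\label{eq:bregman}
\end{equation}
The first inequality is trivial if $\mu\ge\lambda-\eps$, and otherwise we keep only $[\mu,\mu+\eps]$ in the integral. The second is trivial if $\mu\le\lambda+\eps$, and otherwise we keep only $[\mu-\eps,\mu]$.

For $0<\sigma\le h$ let $\cH_i(\tau,\sigma):=\sup_\mu\{\mu\tau-\sigma H_i(\mu)\}$. This function is $\cC^1$ and vanishes for $\tau=0$. If $\mu$ is defined by $\tau=\sigma H_i'(\mu)$, then
\[
\partial_\tau\cH_i=\mu,\qquad\partial_\sigma\cH_i=-H_i(\mu).
\]
Since $h=\eps^2$, we also have $\cH_i(\tau,h)=\chi_i(\tau_i+\tau)-\chi_i(\tau_i)$. Define the bounded continuous functions
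\begin{align*}
F(x',\sigma)&:=\max_{-t\le\tau\le0}\big\{V(x',t+\tau)-\kappa\tau-\cH_1(\tau,\sigma)\big\}\ \ge V(x',t),\\
G(y',\sigma)&:=\min_{\tau\ge0}\big\{\hat w(y',s-\tau)+\cH_2(\tau,\sigma)\big\}\ \le\hat w(y',s).
\end{align*}
The bounds on the time derivatives force $-1\le\mu\le\Phi(M)$ at any optimal $\tau$. Hence $|\tau|\le C_0\sigma/\eps\le C_0\eps$ for some constant $C_0$. In particular the times $t+\tau$ and $s-\tau$ are positive and can be decreased. This yields $\partial_tV(x',t+\tau)\ge\mu+\kappa$ in the first problem and $\partial_t\hat w(y',s-\tau)\le\mu$ in the second.

Freezing the optimal $\tau$ gives a function that touches $F$ from below, and one that touches $G$ from above. By \eqref{eq:bregman} we obtain
\[
\partial_\sigma F+\Delta_hF\ge\beta(\lambda+\kappa-\eps)-f_h,\qquad\partial_\sigma G+\Delta G\le\beta(\lambda+\eps)-f .
\]
The first inequality holds for a.e.\ $\sigma$, as $F$ is locally Lipschitz in $\sigma$. The second holds in the viscosity sense. Let $X,Y$ be random vectors with laws $\gamma^h_h$ and $\gamma_h$. The maximum principle for the two heat equations, together with $f_h=f+\mathcal O(h^2)$ and $|x-y|\le C\eps$, gives
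\begin{equation}
\mathbb E\big[F(x+X,h)-G(y+Y,h)\big]\ge V(x,t)-\hat w(y,s)+h\Big(\frac{\kappa-2\eps}{L_\Phi}-C\eps\Big).
\label{eq:lower}
\end{equation}

\medskip\noindent{\bf Step 3: coupling.}
By \eqref{eq:infconv} and the maximality of $\Xi$, for all $x',y'$,
\[
F(x',h)-G(y',h)\le V(x,t)-\hat w(y,s)+\frac{|x'-y'|^2-|x-y|^2}{2\eps}.
\]
We can write $X=h\sum_e(\Pi_e-\mathbb E\Pi_e)\,e$, where the $\Pi_e$ are independent Poisson variables with means $\omega_e/h$. A centred Poisson variable can be coupled to a Gaussian of the same variance so that the mean square of the difference is bounded by a universal constant \cite{R09}. So we may assume that $\mathbb E|X-Y|^2\le Ch^2$. As $X$ and $Y$ are centred, the left-hand side of \eqref{eq:lower} is at most $V(x,t)-\hat w(y,s)+Ch^2/\eps$. Therefore $(N-2)\eps\le C\eps$, which is false for large $N$.
\end{proof}

\section{First order tracking for power-like nonlinearities}\label{sec:sharp}
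For the PME, \eqref{eq:general} gives the order $(m-1)/(4m-2)$. The loss comes from using a single additive error for all levels of $w$. We now let the error decrease with the level, one dyadic step at a time. Each step costs a small shift in time. These shifts sum to $\mathcal O(h)$ because we can prove consistency of order strictly larger than one.

In this section we assume \eqref{H}, and we modify $\Phi$ beyond $M$ so that \eqref{H} holds in $(0,\infty)$. Then $\Phi$ is convex. With $a=1+s_1$ and $b=1+S_1$,
\begin{equation}
\theta^a\Phi(s)\le\Phi(\theta s)\le\theta^b\Phi(s)\qquad\text{for }\theta\ge1 .
\label{eq:ab}
\end{equation}
Write $r(s):=\Phi(s)/s$ and $\rho_\ell:=\Psi^{-1}(\ell)$. For some $\Lambda>1$ we have
\begin{equation}
r(\rho_\ell)\asymp\ell,\qquad\Theta(\ell)\asymp\ell^2\rho_\ell,\qquad\Theta(2\ell)\le\Lambda\Theta(\ell).
\label{eq:scales}
\end{equation}

We also assume that the stencil is \emph{isotropic}, meaning that $\Delta_hq=0$ for all harmonic polynomials $q$ of degree at most $7$.

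\begin{rmk}
For $d=1$ the three-point stencil is isotropic. For $d=2$ so is the classical nine-point stencil, with weights $2/3$ for $|e|^2=1$ and $1/6$ for $|e|^2=2$. For $d=3$ one can take the weights $14/30$, $3/30$, $1/30$ for $|e|^2=1,2,3$.

Isotropic stencils exist for every $d$. Consider the harmonic polynomials of degree at most $7$ that vanish at the origin. Apart from $0$, none of them is nonnegative on $\Z^d$, because its leading part changes sign. So the evaluations at lattice points generate the whole dual space as a convex cone. We write minus the sum of the evaluations at $\pm e_1,\dots,\pm e_d$ as an element of this cone, then symmetrize and normalize.
\end{rmk}

\subsection{A priori estimates}
To a level $\ell\le1$, with $\ell/h$ large, we attach
\[
\eps:=(h/\ell)^{6/5},\qquad\eta:=h^{3/5}\ell^{2/5},\qquad\delta:=h^2/\eta^2 .
\]
These satisfy
\begin{equation}
\eta^2=\eps\ell^2,\qquad\delta^2\le\eps,\qquad h^6\eta^{-8}=\eps\ell^{-2}.
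\label{eq:param}
\end{equation}
Following Krylov \cite{K98}, see also \cite{BJ02}, we mollify each solution to obtain a supersolution of the other problem. Since $w$ varies over many orders of magnitude near the interface, the mollifier must control its own derivatives.

Let $\varsigma=h^2/(2|\omega|)$ and $n_0=\lceil\eta^2/\varsigma\rceil$. Identifying convolution operators with their kernels, we set
\[
P:=e^{n_0\varsigma\Delta},\qquad P_h:=(1+\varsigma\Delta_h)^{n_0},\qquad k:=\sum_{i\ge1}2^{-i}P^i,\qquad k_h:=\sum_{i\ge1}2^{-i}P_h^i .
\]

\begin{lem}\label{lem:kernel}
The following hold for $k$ and $w$. They also hold on the lattice for $k_h$ and $W$, with difference quotients in place of derivatives.
\begin{enumerate}
\item[(i)] $|D^jk(z+z')|\le C\eta^{-j}k(z)$ for $0\le j\le8$ and $|z'|\le\eta$.
\item[(ii)] $|k*\psi-\psi|\le C\eta^2\|\Delta\psi\|_\infty$ for bounded $\psi$. At a fixed positive distance from $S$, $k*w\ge w-Ce^{-c/\eta}$.
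\item[(iii)] $k*w(x,t)\le w\big(x,t+C\eps\ell\big)+C\eps\,\Theta(\ell)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $|D^jP(z)|\le C\eta^{-d-j}e^{-c|z|^2/\eta^2}$, and $P(z)\ge c\eta^{-d}$ for $|z|\le\eta$. The same two bounds are standard for the lazy random walk kernel $h^{-d}P_h$ when $\eta/h$ is large \cite{LL10,RSC17}. Chaining the lower bound gives $P^i(z)\ge c^i\eta^{-d}$ for $|z|\le i\eta/2$. Hence $\sum_{l\ge1}4^{-l}P^l\ge c\eta^{-d}e^{-C|z|/\eta}$, and this dominates $c\eta^j|D^jP(z+z')|$. Consequently
\[
|D^jk(z+z')|\le C\eta^{-j}\sum_{i,l\ge1}2^{-i}4^{-l}P^{i+l-1}(z)\le C\eta^{-j}k(z).
\]

(ii) Telescoping gives $k*\psi-\psi=\mathcal G*\Delta\psi$. The kernel $\mathcal G\ge0$ has mass $\mathcal O(\eta^2)$, and its mass outside the ball of radius $R$ is at most $C\sum_i2^{-i}i\eta^2e^{-cR^2/(i\eta^2)}\le Ce^{-cR/\eta}$. We then use $\Delta w\ge-u_0$, or $\Delta_hW\ge-U^0$.

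(iii) This is a Harnack-type inequality in the spirit of \cite{AC83}. Since $r$ is increasing, $\Delta w\le u\le\rho+\partial_tw/r(\rho)$ for every $\rho>0$. Therefore
\begin{equation}
e^{\sigma\Delta}w(\cdot,t)\le w\big(\cdot,t+\sigma/r(\rho)\big)+\sigma\rho\qquad\text{for }\sigma>0 .
\label{eq:harnack}
\end{equation}
The discrete counterpart is
\begin{equation}
(1+\varsigma\Delta_h)W^n\le W^n+\varsigma U^n\le W^{n+j}+\varsigma\rho,\qquad\text{with }j\Delta t\le C\varsigma/r(\rho).
\label{eq:harnackh}
\end{equation}
To prove it, take $j=0$ if $\rho\ge M$, and $j=\lceil2\varsigma/(r(\rho/2)\Delta t)\rceil$ otherwise. Only points $x$ with $U^n(x)>\rho$ need attention. The scheme shows that $W^i+2\varsigma U^i$ is nondecreasing in $i$. So if $U^i(x)\le U^n(x)/2$ for some $n\le i\le n+j$, then $W^i-W^n\ge\varsigma U^n$ at $x$. Otherwise $W^{n+j}-W^n\ge j\Delta t\,r(\rho/2)U^n/2\ge\varsigma U^n$ at $x$. This proves \eqref{eq:harnackh}, which extends to all times by interpolation.

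In both settings we get $Pw(t)\le w(t+C\eta^2/r(\rho))+C\eta^2\rho$. We apply this $i$ times, with $\rho=(3/2)^l\rho_\ell$ for $l=1,\dots,i$. By \eqref{eq:ab} the time shifts are summable, and
\[
P^iw(t)\le w\big(t+C\eta^2/r(\rho_\ell)\big)+C(3/2)^i\eta^2\rho_\ell .
\]
We multiply by $2^{-i}$, sum over $i$, and use \eqref{eq:scales} and \eqref{eq:param}.
\end{proof}

The upper and lower bounds for the scheme are proved together. In each case we bound a function $z$ by a function $Z$, using the mollification $\tilde Z$ and the operators $\cA,D_t$ of the problem solved by $z$:
\[
\begin{array}{c|cccccc}
 & z & Z & \tilde Z & \cA & D_t\psi(t) & \psi^+(t)\\ \hline
\text{Case I} & W & w & k*w & \Delta_h & (\psi(t+\Delta t)-\psi(t))/\Delta t & \psi(t+\Delta t)\\
\text{Case II} & w & w_h & I(k_h*W) & \Delta & \text{left derivative} & \psi(t)
\end{array}
\]
We write $\check Z$ for the same mollification applied to $\hat w$ in Case I, and to $\hat W$ in Case II.

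\begin{lem}\label{lem:cons}
In both cases,
\begin{equation}
\cA\tilde Z\le(1+C\eps)\,\beta(D_t\tilde Z)+C\eps\ell^{-2}\tilde Z^+ .
\label{eq:cons}
\end{equation}
For $\ell=1$ and bounded times we also have $\cA\check Z+f\le\beta(D_t\check Z)+C\eps$.
\end{lem}
\begin{proof}
{\bf Step 1: isotropy.}
Let $q$ be a polynomial of degree at most $7$. If $\Delta q$ is affine, then $q$ is a cubic plus a harmonic polynomial, so $\Delta_hq=\Delta q$. Both $\Delta$ and $\Delta_h$ map the polynomials of degree $\le7$ onto those of degree $\le5$. Counting dimensions, we find that $\Delta_hq$ is affine only if $\Delta q$ is. For such $q$ we also have $\Delta Iq=B_h*\Delta q=I\Delta_hq$.

In finite dimension, a linear form that vanishes on the kernel of a seminorm is bounded by that seminorm. Together with scaling and Taylor's formula this gives
\begin{equation}
\begin{aligned}
|\Delta_h\psi-\Delta\psi|&\le Ch^2\max|D^2\Delta\psi|+Ch^6\max|D^8\psi|&&\text{for smooth }\psi,\\
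|\Delta I\psi-I\Delta_h\psi|&\le Ch^2\max|D_h^2\Delta_h\psi|+Ch^6\max|D_h^8\psi|&&\text{for }\psi\text{ on }h\Z^d .
\end{aligned}
\label{eq:iso}
\end{equation}
Here $D_h$ denotes difference quotients, and the maxima are taken within distance $Ch$ of the point considered.

\medskip\noindent{\bf Step 2: the truncation error.}
Fix $(x,t)$. Let $\phi$ be the function being mollified, $\tilde\phi$ its mollification, and $g$ its source, which is one of $u_0,f,U^0,f_h$.

In Case I, let $\av\cdot$ be the average with respect to $k(x-y)\,dy\,ds/\Delta t$ on $\R^d\times(t,t+\Delta t)$. In Case II, with $t^n<t\le t^{n+1}$, let $\av\psi:=I(k_h*\psi)(x)$, and write $u$ for $U^n$ and $\phi$ for $\phi(t)$. Set $\bar u:=\av u$ and $o:=\av{|u-\bar u|}$. In both cases $D_t\tilde\phi(x,t)=\av{\Phi(u)}$. We claim that for every constant $g_0$,
\begin{equation}
\cA\tilde\phi(x,t)\le\bar u+C\delta o-\av g+C\delta\av{|g-g_0|}+C\eps\ell^{-2}\av{|\phi|}.
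\label{eq:trunc}
\end{equation}

In Case I, let $\psi$ be the mean of $\tilde\phi$ over $(t,t+\Delta t)$. Then $\Delta\psi(x)=\bar u-\av g$. We apply \eqref{eq:iso} and put $D^2$ and $D^8$ on the kernel. Derivatives of $k$ annihilate constants, so Lemma~\ref{lem:kernel}(i) and \eqref{eq:param} bound $\Delta_h\psi(x)$ by the right-hand side of \eqref{eq:trunc}. In the same way, by \eqref{CFL},
\[
|\Delta_h(\psi-\tilde\phi(t))(x)|\le C\Delta t\,\eta^{-2}\av{|\Phi(u)-\Phi(\bar u)|}\le C\delta o .
\]
In Case II we apply the second line of \eqref{eq:iso} to $\psi=k_h*\phi(t)$, for which
\[
\Delta_h\psi=k_h*(u-g)+(t-t^n)\,(\Delta_hk_h)*\big(\Phi(u)-\Phi(\bar u)\big).
\]
The same bounds give \eqref{eq:trunc}.

\medskip\noindent{\bf Step 3: the gain from Jensen's inequality.}
By \eqref{H}, if $\bar u>0$ then for all $s\ge0$,
\[
\Phi(s)\ge\Phi(\bar u)+\Phi'(\bar u)(s-\bar u)+c\,\Phi(\bar u)(1-s/\bar u)_+^2 .
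\]
Let $\xi:=o/\bar u=2\av{(1-u/\bar u)_+}\le2$. Averaging gives $\av{\Phi(u)}\ge\Phi(\bar u)(1+c\xi^2)$. By \eqref{eq:ab} this implies $\beta(\av{\Phi(u)})\ge\bar u(1+c\xi^2)$, with a smaller $c$. Young's inequality now yields
\[
\bar u+C\delta o=\bar u(1+C\delta\xi)\le(1+C\delta^2)\,\beta(D_t\tilde\phi).
\]
The resulting bound is trivial if $\bar u=0$. Thus the error $\delta$ has been replaced by $\delta^2\le\eps$.

For $\phi=w$ or $W$ we take $g_0=0$. Since $g\ge0$ and $C\delta\le1$, the terms with $g$ in \eqref{eq:trunc} have a nonpositive sum. Also $\av{|\phi|}\le\tilde Z^+$, and \eqref{eq:cons} follows. For $\phi=\hat w$ or $\hat W$ and $\ell=1$ we take $g_0=f(x)$. Then $\av g=f(x)+\mathcal O(\eta^2)$ and $\delta\av{|g-g_0|}\le C\delta\eta\le C\eps$, which gives the second assertion.
\end{proof}

\begin{prop}\label{prop:global}
For bounded times, $W\le w+Ch^{6/5}$ on $h\Z^d$ and $w\le w_h+Ch^{6/5}$ on $\R^d$.
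\end{prop}
\begin{proof}
Take $\ell=1$ and $\cB:=\check Z+C'\eps(1+t)$ with $C'$ large. By Lemmas~\ref{lem:init} and \ref{lem:kernel}(ii), $\cB$ is initially strictly above $\hat W$ in Case I, and strictly above $\hat w$ in Case II.

In Case I, Lemma~\ref{lem:cons} gives $\cB(t^{n+1})\ge\cS_{f_h}[\cB(t^n)]$, so $\hat W\le\cB$ at grid times. In Case II, suppose that $\hat w$ touches $\cB$ for a first time. At the contact point we would have $\Phi(u)\ge D_t\check Z+C'\eps$ and $u\le\beta(D_t\check Z)+C\eps$, which is impossible for large $C'$. We conclude by using Lemmas~\ref{lem:init} and \ref{lem:kernel}(ii) once more.
\end{proof}

The last estimate converts additive errors into shifts in time.

\begin{lem}\label{lem:slope}
Let $K'\subset\R^d\setminus S$ be compact, let $T>0$, and let $\ell$ be small. At all points of $K'\times[0,T]$ where $w\ge\Theta(\ell)/2$ we have $\partial_tw\ge c\,\Theta(\ell)/\ell$.
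\end{lem}
\begin{proof}
By \eqref{H}, $\Phi\Phi''/(\Phi')^2\ge1/N$ for some $N>0$. Crandall and Pierre \cite{CP82} showed that $t^Np(x,t)$ is then nondecreasing in $t$. (For positive smooth approximations, $Y=\partial_tp/p$ solves
\[
\partial_tY=\Phi'(u)\big(\Delta Y+2\nabla\log p\cdot\nabla Y\big)+\frac{\Phi\Phi''}{(\Phi')^2}\,Y^2,
\]
so $Y\ge-N/t$.)

Let $w(x,t)\ge\Theta(\ell)/2$. By Theorem~\ref{th:1}, $w(x,\cdot)$ reaches $\Theta(\ell)/2$ at a time $t'\le\min\{t,\cT(x)+C\ell\}$. So $p(x,s)\ge c\,\Theta(\ell)/\ell$ for some $s\in(\cT(x),t')$. Finally $p(x,t)\ge(\min_{K'}\cT/T)^Np(x,s)$.
\end{proof}

\subsection{Convergence of the interfaces}
\begin{theo}\label{th:3}
Assume \eqref{A}, \eqref{H} and \eqref{CFL}, and let the stencil be isotropic. For every compact set $K\subset\R^d\setminus S$ there are $C,J,\ell_0>0$ such that for all small $h$,
\begin{equation}
\sup_K|\cT_h^\ell-\cT^\ell|\le Ch^{6/5}\ell^{-1/5}\qquad\text{for }Jh\le\ell\le\ell_0 .
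\label{eq:level}
\end{equation}
Moreover, for every fixed $\theta>0$ and all small $h$,
\begin{equation}
\sup_K|\cT_h^{\theta h}-\cT|\le C_\theta\,h .
\label{eq:first}
\end{equation}
\end{theo}

We first fix the geometry. Choose $R>0$ such that $K':=K+[-R,R]^d$ does not meet $S$, and put $T:=\max_K\cT+3$. Let $L\ge T/R$ be a Lipschitz constant of $\cT$ on $K'$ for the norm $|\cdot|_\infty$. For $x_0\in K$ and $t_0:=\cT(x_0)$ we consider the backward cones
\[
\cC(\gamma):=\big\{(x,t):\ t\ge0,\quad t-t_0+2L|x-x_0|_\infty\le\gamma\big\},\qquad0<\gamma\le1 .
\]
They lie in $K'\times[0,T-2]$, and $U^0=0$ in $K'$ for small $h$. All constants below are uniform in $x_0$. We say that $\cP(\gamma,\tau,E)$ holds if, in both Cases I and II,
\[
z(x,t)\le Z(x,t+\tau)+E\qquad\text{in }\cC(\gamma),
\]
where $x$ is restricted to the lattice in Case I.

\begin{lem}\label{lem:step}
Let $A$ be large, and let $N$ be large depending on $A$. Let $\ell_0$ be small depending on $A$, and let $J$ be large depending on $A$ and $N$. Suppose that $h$ is small, $Jh\le\ell\le\ell_0$ and $0\le\tau\le\ell$. Then, with $E:=N\eps\,\Theta(\ell)$,
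\[
\cP(2A\ell,\tau,\Lambda E)\quad\Longrightarrow\quad\cP(A\ell,\tau+CN\eps\ell,E).
\]
\end{lem}
\begin{proof}
We write $\Theta=\Theta(\ell)$. In this proof $C$ and the numbered constants do not depend on $A$ and $N$. The choice of $J$ makes $N\eps$ and $h/\ell$ as small as needed.

\medskip\noindent{\bf Step 1: high levels.}
We claim that, with $\tau_1:=\tau+CN\eps\ell$,
\begin{equation}
z(x,t)\le\max\{2\Theta,\,Z(x,t+\tau_1)\}\qquad\text{in }\cC(3A\ell/2).
\label{eq:high}
\end{equation}
Suppose that $z(x,t)>2\Theta$. In Case I we have $w(x,t+\tau)\ge\Theta$, and Lemma~\ref{lem:slope} gives $w(x,t+\tau)+\Lambda E\le w(x,t+\tau_1)$. In Case II, Lemma~\ref{lem:slope} and the hypothesis give
\[
w(x,t)+\Lambda E\le w(x,t+\tau_1-\tau)\le w_h(x,t+\tau_1)+\Lambda E .
\]

\medskip\noindent{\bf Step 2: the barrier.}
By Lemma~\ref{lem:kernel}(i) there is $\Lambda_1\ge4$ such that $k*w$ varies at most by a factor $\Lambda_1/2$ over a stencil. Set $\nu:=N\eps/(4\Lambda_1)$ and
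\[
\Gamma(\xi):=\xi+\nu(\Lambda_1\Theta-\xi)_+,\qquad\text{so that}\quad\xi\le\Gamma(\xi)\le\xi+E/4\quad\text{for }\xi\ge0 .
\]
Choose a grid time $t_1>0$ with $(2A+4)\ell\le t_0-t_1\le(2A+5)\ell$. For $\Lambda_2\ge1$ to be fixed, let
\begin{gather*}
H(x,t):=\Lambda E\sum_{i,\pm}\exp\frac{t-t_0\pm2L(x-x_0)_i-\frac43A\ell}{\Lambda_2\ell},\qquad\pi(t):=\Lambda_2\,\eps\,\Theta\Big(1+\frac{t-t_1}\ell\Big),\\
\cB(x,t):=\Gamma\big(\tilde Z(x,t+\tau_1)\big)+H(x,t)+\pi(t).
\end{gather*}
We claim that
\begin{equation}
\Phi\big((\cA\cB)_+\big)<D_t\cB\quad\text{at all points of }\cC(4A\ell/3)\text{ where }\tilde Z^+(x,t+\tau_1)\le2\Theta .
\label{eq:super}
\end{equation}
At such a point, $\Gamma$ is affine with slope $1-\nu$ on all the values that enter $\cA\cB$ and $D_t\cB$. Moreover
\[
H\le2d\Lambda E,\qquad0\le\cA H\le\frac{CH}{(\Lambda_2\ell)^2},\qquad D_tH\ge\frac H{\Lambda_2\ell}.
\]
Let $\alpha:=(1-1/a)/2$ and $X:=(1-\nu)^{1/a}\beta(D_t\tilde Z)$. By \eqref{eq:ab}, $\Phi(X)\le(1-\nu)D_t\tilde Z$. For large $N$ we have $(1-\nu)^{2\alpha}(1+C\eps)\le1-\alpha\nu$, so \eqref{eq:cons} gives
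\[
\cA\cB\le(1-\alpha\nu)X+G,\qquad G:=\frac{C\eps\Theta}{\ell^2}+\frac{CH}{(\Lambda_2\ell)^2}.
\]
Both $E$ and $\nu$ are proportional to $N\eps$. Hence \eqref{eq:scales} gives $G/(\alpha\nu)\le C\rho_\ell$, and so $\alpha\nu\,\Phi(G/(\alpha\nu))\le C\ell G$. By convexity of $\Phi$,
\[
\Phi\big((\cA\cB)_+\big)\le\Phi(X)+C\ell G\le(1-\nu)D_t\tilde Z+C_2\frac{\eps\Theta}\ell+C_2\frac H{\Lambda_2^2\,\ell},
\]
where $C_2$ does not depend on $\Lambda_2$. The choice $\Lambda_2:=C_2+1$ proves \eqref{eq:super}. The same computation with $\tilde Z$ and $\pi$ omitted shows that
\begin{equation}
\Phi(\Delta_hH)<D_tH\qquad\text{in }\cC(4A\ell/3).
\label{eq:superH}
\end{equation}

\medskip\noindent{\bf Step 3: early times.}
We call $\cC(3A\ell/2)\setminus\cC(4A\ell/3)$ the collar. It is much wider than the stencil, and $H\ge\Lambda E$ there. If $(x,t)\in\cC(2A\ell)$ and $t\le t_1$, then
\[
\cT(x)\ge t_0-L|x-x_0|_\infty\ge t+\tfrac12(t_0-t)-A\ell\ge t+2\ell .
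\]
So $w(x,t+\tau)=0$, and $W(x,t)\le\Lambda E$ by hypothesis. Hence $W\le H$ in the collar for $t\le t_1$. Using \eqref{eq:superH} and the monotonicity of the scheme, induction on $n$ gives
\begin{equation}
W\le H\qquad\text{at all grid points of }\cC(3A\ell/2)\text{ with }t\le t_1 .
\label{eq:early}
\end{equation}

\medskip\noindent{\bf Step 4: comparison.}
We claim that $z<\cB$ in $\cC(3A\ell/2)\cap\{t\ge t_1\}$, at grid points in Case I. This holds at $t=t_1$ by Step 3.

We have $\eta\le h^{3/5}$, while $\eps\Theta$ is bounded below by a power of $h$. So Lemma~\ref{lem:kernel}(ii) gives $\cB>Z(\cdot,t+\tau_1)+H$. Hence $z<\cB$ in the collar, by hypothesis. By \eqref{eq:high}, also $z<\cB$ wherever $z>2\Theta$.

Consider a first point at which $z\ge\cB$. It must lie in $\cC(4A\ell/3)$, and $\tilde Z(x,t+\tau_1)\le z\le2\Theta$ there. In Case I call this point $(x,t^{n+1})$. Monotonicity and \eqref{eq:super} give
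\[
W^{n+1}(x)\le\cS_0[\cB(\cdot,t^n)](x)<\cB(x,t^{n+1}),
\]
a contradiction. In Case II we have $u\le\Delta\cB$ and $\Phi(u)\ge D_t\cB$ at this point, which contradicts \eqref{eq:super}. The claim follows.

Finally, in $\cC(A\ell+\Delta t)$ we have $H\le4d\Lambda Ee^{-A/(3\Lambda_2)}\le E/4$ for large $A$. We also have $\pi\le\Lambda_2(3A+7)\eps\Theta\le E/4$ for large $N$. Lemma~\ref{lem:kernel}(iii) then gives
\[
z(x,t)\le Z(x,t+\tau_1+C\eps\ell)+E
\]
for large $N$. For $t\le t_1$ this bound follows from Step 3. In Case I, rounding $t$ up to a grid time costs a further shift $\Delta t\le C\eps\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
{\bf Step 1: iteration.}
Fix $A\ge4C_K$ and $\ell_0$ as in Lemma~\ref{lem:step}. Let $E_\ell:=N(h/\ell)^{6/5}\Theta(\ell)$, so that $E_{2\ell}\le\Lambda E_\ell$. If $N$ is large, Proposition~\ref{prop:global} gives $\cP(A\ell,0,E_\ell)$ for all $\ell\in(\ell_0/2,\ell_0]$. We fix such an $N$ and halve $\ell$ repeatedly. The total shift on reaching the level $\ell$ is at most
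\[
C\sum_{i\ge0}h^{6/5}(2^i\ell)^{-1/5}\le C\eps\ell .
\]
This stays below $\ell$ as long as $\ell\ge Jh$, provided that $J$ is large. Therefore
\begin{equation}
\cP\big(A\ell,\,C\eps\ell,\,C\eps\Theta(\ell)\big)\qquad\text{holds for all }Jh\le\ell\le\ell_0 .
\label{eq:all}
\end{equation}

\medskip\noindent{\bf Step 2: level sets.}
The spline $B_h$ has covariance $\frac23h^2\,\mathrm{Id}$, so $I$ and $e^{h^2\Delta/3}$ agree on cubic polynomials. By Taylor's formula and Lemma~\ref{lem:kernel}(i),
\[
I(k*w)\le(1+C\delta^2)\,e^{h^2\Delta/3}k*w .
\]
We combine this with Lemma~\ref{lem:kernel}(ii)--(iii) and with \eqref{eq:harnack} for $\rho=\rho_\ell$. At $x_0$ we get
\[
Iw(t)\le(1+C\eps)\,w(t+C\eps\ell)+C\eps\Theta(\ell).
\]
Hence \eqref{eq:all} gives, at $x_0$ and for $t\le t_0+A\ell/2$,
\[
w(t)\le w_h(t+C\eps\ell)+C\eps\Theta(\ell),\qquad w_h(t)\le(1+C\eps)\,w(t+C\eps\ell)+C\eps\Theta(\ell).
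\]
By Theorem~\ref{th:1}, $\cT^\ell(x_0)\le t_0+A\ell/4$. By Lemma~\ref{lem:slope}, $w(x_0,\cdot)$ increases at rate at least $c\,\Theta(\ell)/\ell$ once it exceeds $\Theta(\ell)/2$. It follows that $|\cT_h^\ell(x_0)-\cT^\ell(x_0)|\le C\eps\ell$, which is \eqref{eq:level}.

\medskip\noindent{\bf Step 3: the interface.}
For $\theta\ge J$, estimate \eqref{eq:first} follows from \eqref{eq:level} and Theorem~\ref{th:1}. For $\theta<J$ we have $\cT_h^{\theta h}\le\cT_h^{Jh}\le\cT+Ch$. In the other direction, \eqref{eq:early} with $\ell=Jh$ gives
\[
w_h(x_0,t)\le C\,\Theta(Jh)\exp\frac{t-t_0}{\Lambda_2Jh}\qquad\text{for }t\le t_1 .
\]
By \eqref{eq:scales}, this is at most $\Theta(\theta h)$ for $t\le t_0-C_\theta h$. So $\cT_h^{\theta h}(x_0)\ge t_0-C_\theta h$.
\end{proof}

\section{The hole-filling problem}\label{sec:hole}
Let $K$ be a compact set disjoint from $S$. The example to keep in mind is a hole, that is, a bounded component of $\{u(\cdot,t)=0\}$ which does not touch $S$. It may have any shape and may split before it disappears. Its exact and numerical filling times are
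\[
T^*:=\max_K\cT,\qquad T_h^*:=\sup_K\cT_h^\ell .
\]
In contrast with \cite{M16}, the algorithm needs no special step when fronts collide.

\begin{cor}
Let $\ell=\Theta^{-1}(C_*\sqrt h)$ under the assumptions of Theorem~\ref{th:2}, or $\ell=h$ under those of Theorem~\ref{th:3}. Then for small $h$,
\[
|T_h^*-T^*|\le C\ell .
\]
Within $K$, and for all $t>0$,
\[
\{u(\cdot,t-C\ell)>0\}\subset\{w_h(\cdot,t)>\Theta(\ell)\}\subset\{u(\cdot,t+C\ell)>0\},
\]
where the first set is empty if $t\le C\ell$. If $x_h^*\in K$ and $\cT_h^\ell(x_h^*)\ge T_h^*-\ell$, then every limit point of $x_h^*$ is a point of $K$ that is filled at time $T^*$.
\end{cor}
\begin{proof}
In both situations $|\cT_h^\ell-\cT|\le C\ell$ in $K$. The assertions follow from this bound, from \eqref{eq:retention}, and from the continuity of $\cT$.
\end{proof}

\begin{rmk}
The order in \eqref{eq:first} cannot be improved. For a Barenblatt solution of the PME one has $\cT^\ell-\cT\ge c\ell$. So for large fixed $\theta$, \eqref{eq:level} gives $\cT_h^{\theta h}-\cT\ge(c\theta-C\theta^{-1/5})h\ge h$. We do not claim that the exponents $1/2$ in \eqref{eq:half} and $6/5$ in \eqref{eq:level} are optimal.
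\end{rmk}

Estimate \eqref{eq:level} shows that the first order error is confined to the lowest levels. It can therefore be removed at regular points of the front, even if holes have been filled earlier or elsewhere.

\begin{cor}
Under the assumptions of Theorem~\ref{th:3}, let $x\notin S$ and $n\ge2$. Suppose that $\ell\mapsto\cT^\ell(x)$ is of class $\cC^n$ up to $\ell=0$. Then with $\ell=h^{6/(5n+1)}$,
\[
\Big|\sum_{j=1}^n(-1)^{j-1}\binom nj\cT_h^{j\ell}(x)-\cT(x)\Big|\le Ch^{6n/(5n+1)} .
\]
\end{cor}
\begin{proof}
With $\cT^{j\ell}$ in place of $\cT_h^{j\ell}$, the left-hand side is an $n$-th difference, and so is $\mathcal O(\ell^n)$. By \eqref{eq:level} the replacement costs $Ch^{6/5}\ell^{-1/5}=C\ell^n$.
\end{proof}

For the PME the hypothesis holds for every $n$ as soon as the pressure is smooth up to the free boundary near $(x,\cT(x))$, with nonzero gradient. Indeed $\Theta(\ell)$ is then a multiple of $\ell^{(2m-1)/(m-1)}$, and $w(x,t)$ is the same power of $t-\cT(x)$ times a smooth positive function. This is the situation at the flat or locally monotone points considered in \cite{KKV18,LWZ26}.

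\begin{thebibliography}{99}
\bibitem{AB79} D.~G. Aronson and P.~B\'enilan, \emph{R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$}, C. R. Acad. Sci. Paris S\'er. A-B 288 (1979), A103--A105.
\bibitem{AC83} D.~G. Aronson and L.~A. Caffarelli, \emph{The initial trace of a solution of the porous medium equation}, Trans. Amer. Math. Soc. 280 (1983), 351--366.
\bibitem{AG93} D.~G. Aronson and J.~Graveleau, \emph{A selfsimilar solution to the focusing problem for the porous medium equation}, European J. Appl. Math. 4 (1993), 65--81.
\bibitem{BJ02} G.~Barles and E.~R. Jakobsen, \emph{On the convergence rate of approximation schemes for Hamilton--Jacobi--Bellman equations}, ESAIM: M2AN 36 (2002), 33--54.
\bibitem{C78} L.~A. Caffarelli, \emph{Some aspects of the one-phase Stefan problem}, Indiana Univ. Math. J. 27 (1978), 73--77.
\bibitem{C87} L.~A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana 3 (1987), 139--162.
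\bibitem{CF80} L.~A. Caffarelli and A.~Friedman, \emph{Regularity of the free boundary of a gas flow in an $n$-dimensional porous medium}, Indiana Univ. Math. J. 29 (1980), 361--391.
\bibitem{CS08} L.~A. Caffarelli and P.~E. Souganidis, \emph{A rate of convergence for monotone finite difference approximations to fully nonlinear, uniformly elliptic PDEs}, Comm. Pure Appl. Math. 61 (2008), 1--17.
\bibitem{CVW87} L.~A. Caffarelli, J.~L. V\'azquez and N.~I. Wolanski, \emph{Lipschitz continuity of solutions and interfaces of the $N$-dimensional porous medium equation}, Indiana Univ. Math. J. 36 (1987), 373--401.
\bibitem{CKM26} C.~Collins, I.~Kim and S.~Munoz, \emph{Space-time geometry of Hele-Shaw flow}, arXiv:2608.16509.
\bibitem{CL84} M.~G. Crandall and P.-L. Lions, \emph{Two approximations of solutions of Hamilton--Jacobi equations}, Math. Comp. 43 (1984), 1--19.
\bibitem{CP82} M.~G. Crandall and M.~Pierre, \emph{Regularizing effects for $u_t+A\varphi(u)=0$ in $L^1$}, J. Funct. Anal. 45 (1982), 194--212.
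\bibitem{dPV91} A.~de Pablo and J.~L. V\'azquez, \emph{Regularity of solutions and interfaces of a generalized porous medium equation in $\R^N$}, Ann. Mat. Pura Appl. 158 (1991), 51--74.
\bibitem{DBH84} E.~DiBenedetto and D.~Hoff, \emph{An interface tracking algorithm for the porous medium equation}, Trans. Amer. Math. Soc. 284 (1984), 463--500.
\bibitem{DFM26} M.~Di Francesco and D.~Matthes, \emph{The Aronson--B\'enilan estimate for a Lagrangian particle discretization of the porous medium equation}, arXiv:2602.06835.
\bibitem{HL87} D.~Hoff and B.~J. Lucier, \emph{Numerical methods with interface estimates for the porous medium equation}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987), 465--485.
\bibitem{KKV18} C.~Kienzler, H.~Koch and J.~L. V\'azquez, \emph{Flatness implies smoothness for solutions of the porous medium equation}, Calc. Var. Partial Differential Equations 57 (2018), no.~18.
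\bibitem{K98} N.~V. Krylov, \emph{On the rate of convergence of finite-difference approximations for Bellman's equations}, St. Petersburg Math. J. 9 (1998), 639--650.
\bibitem{LL10} G.~F. Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.
\bibitem{LWZ26} J.~Liu, J.~Wang and M.~Zhou, \emph{Free boundary regularity for the porous medium equation}, arXiv:2610.25740.
\bibitem{MO70} I.~Miyadera and S.~\^Oharu, \emph{Approximation of semi-groups of nonlinear operators}, T\^ohoku Math. J. 22 (1970), 24--47.
\bibitem{M16} L.~Monsaingeon, \emph{An algorithm for one-dimensional Generalized Porous Medium Equations: interface tracking and the hole filling problem}, arXiv:1410.1473; see also ESAIM: M2AN 50 (2016), 1011--1033.
\bibitem{N86} R.~H. Nochetto, \emph{A note on the approximation of free boundaries by finite element methods}, RAIRO Mod\'el. Math. Anal. Num\'er. 20 (1986), 355--368.
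\bibitem{NV88} R.~H. Nochetto and C.~Verdi, \emph{An efficient linear scheme to approximate parabolic free boundary problems: error estimates and implementation}, Math. Comp. 51 (1988), 27--53.
\bibitem{P74} L.~A. Peletier, \emph{A necessary and sufficient condition for the existence of an interface in flows through porous media}, Arch. Rational Mech. Anal. 56 (1974), 183--190.
\bibitem{RSC17} E.~Randles and L.~Saloff-Coste, \emph{Convolution powers of complex functions on $\Z^d$}, Rev. Mat. Iberoam. 33 (2017), 1045--1121.
\bibitem{R09} E.~Rio, \emph{Upper bounds for minimal distances in the central limit theorem}, Ann. Inst. Henri Poincar\'e Probab. Stat. 45 (2009), 802--817.
\bibitem{S83} P.~E. Sacks, \emph{Continuity of solutions of a singular parabolic equation}, Nonlinear Anal. 7 (1983), 387--409.
\bibitem{T15} O.~Turanova, \emph{Error estimates for approximations of nonlinear uniformly parabolic equations}, arXiv:1309.6268.
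\bibitem{V07} J.~L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.
\end{thebibliography}
\end{document}
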